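\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Fermi acceleration on a set of positive measure]{Fermi acceleration on a set of positive measure\\ in the quasi-periodic ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth quasi-periodic wall motions in the Fermi--Ulam model for which the particles whose speed tends to infinity form a set of positive Lebesgue measure. Kunze and Ortega proved that this set is null for almost every phase of the wall. Our examples show that it need not be null for every phase.
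\end{abstract}

\maketitle

\section{Introduction and main results}

This paper shows that a wall which vibrates smoothly and quasi-periodically, with arbitrarily small amplitude, can drive a positive measure set of particles to infinite speed. The accelerated particles fill all but an arbitrarily small part of a band of initial conditions.

Fermi \cite{Fe} proposed that cosmic rays gain their energy by repeated reflections from moving magnetic fields. To test this, Ulam \cite{Ul} studied a particle bouncing between a fixed wall and an oscillating one, and asked whether its speed can grow without bound. If the wall is periodic and sufficiently smooth, invariant curves prevent this; see Pustyl'nikov \cite{Pu2} and Laederich--Levi \cite{LL}. Zharnitsky \cite{Zh2} proved the same for analytic quasi-periodic walls with Diophantine frequencies. Periodic walls whose velocity has jumps behave differently; see Zharnitsky \cite{Zh1}, De Simoi--Dolgopyat \cite{DD}, and Dong--Zhou \cite{DZ}. In particular, \cite{DD} contains such walls for which the accelerating orbits have infinite measure.

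Without periodicity, a regular bounded wall can have an unbounded orbit, as Kunze and Ortega showed in \cite{KO1}. The problem is then whether such orbits can be observed: \emph{must the escaping set of a quasi-periodic wall have measure zero?} We refer to Dolgopyat's survey \cite{Do} and to \cite{KO2} for this problem. Kunze and Ortega \cite{KO2} proved that the answer is yes for almost every phase of the wall, with no arithmetic condition beyond rational independence. Schlie\ss auf \cite{Sc} extended their theorem to almost periodic walls. Both proofs use recurrence for an invariant measure on the space of all phases, so they do not decide the question for a given wall. We prove that for a given wall the answer can be no.

\subsection{Set up}
Let $\ell\colon\bR\to(0,\infty)$ be smooth. A particle moves freely in the interval $0\le x\le \ell(t)$ and is reflected elastically at its ends:
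\[
\dot x\mapsto-\dot x\quad\text{at }x=0,\qquad\qquad \dot x\mapsto 2\dot\ell(t)-\dot x\quad\text{at }x=\ell(t).
\]
We call $\ell$ the \emph{wall}. We write $\bT=\bR/\bZ$. For non-integer $r$, ${\rm C}^r$ is the H\"older class.

\subsection{Definitions}

\begin{definition}
The \emph{escaping set} $\cE(\ell)$ consists of the states $(x,\dot x)$ at time $0$ whose motion is defined for all $t\ge0$, has finitely many collisions in bounded time, and satisfies $|\dot x(t)|\to\infty$ as $t\to\infty$.
\end{definition}

\begin{definition}
Let $\omega\in\bR^N$ have rationally independent components, and let $P\colon\bT^N\to(0,\infty)$ be continuous. The \emph{quasi-periodic wall with phase} $\theta\in\bT^N$ is $\ell_\theta(t)=P(\theta+t\omega)$. We say that $P$ is \emph{smooth along} $\omega$ if all the directional derivatives $\partial_\omega^jP$, $j\ge1$, exist and are continuous on $\bT^N$.
\end{definition}

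If $P$ is smooth along $\omega$, then each $\ell_\theta$ is ${\rm C}^\infty$ and each of its derivatives is bounded and quasi-periodic.

\subsection{Theorems}

\begin{theoremL}\label{A}
Let $N\ge2$ and $0\le r<(N-1)/2$. For Lebesgue almost every $\omega\in\bR^N$ and for all $\varepsilon,w>0$ there are a positive function $P\in{\rm C}^r(\bT^N)$ with $P(0)=1$ and a number $v_*>w$ such that:
\begin{itemize}
\item[(1)] $P$ is smooth along $\omega$, and $\|P-1\|_{{\rm C}^r}<\varepsilon$;
\item[(2)] the escaping set of the wall $\ell(t)=P(t\omega)$ contains the band
\[
\big\{(x,\dot x)\ \big|\ 0\le x\le1,\ \ v_*-w\le|\dot x|\le v_*+w\big\}
\]
except for a subset of area less than $\varepsilon$.
\end{itemize}
\end{theoremL}

So two frequencies suffice for a ${\rm C}^\infty$ quasi-periodic wall, and $2k+2$ frequencies suffice if $P$ is also required to be ${\rm C}^k$ on the torus. With six frequencies our examples lie in the class ${\rm C}^2(\bT^N)$ treated in \cite{KO2}; see the Appendix. If we give up recurrence, the wall can even come to rest.

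\begin{theoremL}\label{B}
There is a ${\rm C}^\infty$ wall $\ell$ such that $\ell-1$ and all its derivatives tend to $0$ as $|t|\to\infty$, and $\cE(\ell)$ has positive area.
\end{theoremL}

To our knowledge, no wall with bounded $\ell$, $1/\ell$, $\dot\ell$ and $\ddot\ell$ was previously known to have an escaping set of positive measure.

\begin{remark}
The frequency vectors in Theorem~\ref{A} are Diophantine, so by \cite{Zh2} the function $P$ cannot be analytic. We do not claim that the exponent $(N-1)/2$ is optimal. We also leave open what happens when $P\in{\rm C}^\infty(\bT^N)$ and $\omega$ is Liouville.
\end{remark}

Our wall is at rest except during brief pulses. The pulses are shaped so that the motion from one of them to the next is, modulo a lattice, very close to a linear map of order four. Most particles therefore keep meeting the wall at favorable moments, and gain the same lattice vector on average at each step. Acceleration by lattice vectors goes back to Pustyl'nikov's work on the bouncing ball \cite{Pu1}, and piecewise affine maps of a torus were used for the ping-pong in \cite{DD}. The main difficulty here is that quasi-periodicity makes every pulse come back. The returning pulses hardly change the speed of a fast particle, but they shift its position, and the new pulses must compensate for this.

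Section~\ref{sec2} computes the effect of one pulse. Section~\ref{sec3} assembles pulses into a quasi-periodic wall, and Section~\ref{sec4} proves the theorems. For background on Fermi acceleration we suggest \cite{Do}.

\section{Calculus of pulses}\label{sec2}

\subsection{Unfolding}
We only consider motions whose speed is much larger than $\sup|\dot\ell|$. Put $(X,u)=\frac12\operatorname{sign}(\dot x)\,(x,\dot x)$. Then $X$ increases at speed $u$ until it reaches $\ell/2$. At that moment
\[
X\mapsto-\ell/2,\qquad u\mapsto u-\dot\ell .
\]
Write $\ell=1+f$. After $j$ collisions with the moving wall we have $X(t)=y_j+u_jt-j$ for some constants $y_j,u_j$. The time $t_j$ of the next collision and the new constants are given by
\begin{equation}\label{coll}
\begin{gathered}
y_j+u_jt_j=j+\tfrac12+\tfrac12f(t_j),\\
y_{j+1}=y_j-f(t_j)+t_j\dot f(t_j),\qquad u_{j+1}=u_j-\dot f(t_j).
\end{gathered}
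\end{equation}
Both ${\rm d}y_j\wedge{\rm d}u_j$ and ${\rm d}y_{j+1}\wedge{\rm d}u_{j+1}$ equal $(\dot f/2-u_j)\,{\rm d}t_j\wedge{\rm d}u_j$, so the evolution preserves area.

When the wall is at rest at $\ell=1$, we record the state as $(y,u)\in\bT\times\bR$, where $y=X$ mod $1$. The motion is then the free flight $\Phi^t(y,u)=(y+tu,u)$.

\begin{definition}
A \emph{pulse} is a smooth function $g\colon\bR\to[-1/8,1/8]$ with compact support in $(0,1)$ and $\int g\dd t=0$. Its wall is $\ell=(1+g)^{-1/2}$. Its \emph{scattering map} $\cS_g$ is defined by requiring that the evolution from time $0$ to any time $t$ beyond the support of $g$ be $\Phi^t\circ\cS_g$.
\end{definition}

\subsection{Slow pulses}
The next lemma is a form of adiabatic invariance to all orders (cf.\ Lenard \cite{Le}). We prove it because we need to know how the estimates depend on the amplitude and the frequency of the pulse.

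\begin{lemma}\label{slow}
Given $M\ge2$ and $\kappa_0,\dots,\kappa_{M+2}>0$, there is $C$ with the following property. Let $0<a\le1\le\nu$, and let $g$ be a pulse with $|g^{(j)}|\le\kappa_j\,a\,\nu^{j-2}$ for $0\le j\le M+2$. Then there is a function
\[
\vartheta(s,u)=\sum_{k=3}^{2M+1}\vartheta_k(s)\,u^{-k}
\]
such that:
\begin{itemize}
\item[(a)] each $\vartheta_k$ is holomorphic on $|s|<2$ and real for real $s$, with $\vartheta_k(0)=0$ and $|\vartheta_k|\le Ca^2\nu^{k-3}$;
\item[(b)] for $s\in[0,1]$ and $u\ge C\nu$,
\[
\big|\cS_{sg}(y,u)-(y+\vartheta(s,u),\,u)\big|\le C(\nu/u)^M,
\]
and the speed stays above $u/2$ during the pulse.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell=(1+sg)^{-1/2}$. We use the standard variables $y=X/\ell\in\bT$ and $\tau=\int_0^t\ell^{-2}$. Since $\int g=0$, we have $\tau=t$ before and after the pulse. A prime denotes ${\rm d}/{\rm d}\tau$. The function $y'=\ell u-\dot\ell X$ is continuous at collisions, and
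\[
y''=-W\,V_y(y),\qquad W=\ell^3\ddot\ell .
\]
Here $V$ is the Lipschitz function on $\bT$, of mean zero, that equals $y^2/2-1/24$ on $[-1/2,1/2]$. By the chain rule, the functions $W_j=(\ell^2\partial_t)^jW$ satisfy
\begin{equation}\label{Wj}
|W_j|\le Ca\nu^j,\qquad 0\le j\le M .
\end{equation}
For fixed $t$ they are holomorphic in $|s|<2$, and \eqref{Wj} holds for all these $s$.

Let $\langle\cdot\rangle$ be the mean over $y\in\bT$. Define $c_1,\dots,c_M$, functions of $(\tau,y)$ with mean zero, by
\[
c_1=-WV,\qquad c_{k+1}=-\partial_\tau e_k-q_k+\langle q_k\rangle,\qquad q_k=\frac12\sum_{\substack{i+j=k\\ 1\le i,j\le M}}c_ic_j ,
\]
where $e_k$ is the primitive of $c_k$ in $y$ with mean zero. Give $W_j$ the weight $j$. By induction, $c_k$ and $e_k$ are combinations of monomials in the $W_j$ of degree at least $1$ and weight at most $k-1$. The coefficients are fixed Lipschitz functions on $\bT$ that are polynomial on $[-1/2,1/2]$. The monomials in $q_k$ have degree at least $2$ and weight at most $k-2$.

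Set
\[
Z(\tau,y,I)=Iy+\sum_{k=1}^Me_kI^{-k},\qquad U=Z_y=I+\sum_{k=1}^Mc_kI^{-k}.
\]
The recursion gives
\begin{equation}\label{HJ}
Z_\tau+\tfrac12U^2+WV=\tfrac12I^2+h+E,
\end{equation}
where
\[
h=\sum_{k=2}^{2M}\langle q_k\rangle I^{-k},\qquad E=I^{-M}\partial_\tau e_M+\sum_{k=M}^{2M}\big(q_k-\langle q_k\rangle\big)I^{-k}.
\]
If $I/\nu$ is large enough, then \eqref{Wj} gives
\[
|U-I|\le1,\quad |U_I-1|\le\tfrac12,\quad |Z_{II}|+|h_{II}|\le C,\quad |E_y|+|E_I|\le C(\nu/I)^M .
\]

Along a motion, define $I(\tau)$ by $y'=U(\tau,y,I)$, and put $\varphi=Z_I(\tau,y,I)$. Both are continuous and piecewise ${\rm C}^1$. Differentiating \eqref{HJ} in $y$ and in $I$ yields
\[
U_I\,I'=-E_y,\qquad \varphi'=I+h_I+E_I+Z_{II}I' .
\]
At $\tau=0$ and $\tau=1$ we have $(\varphi,I)=(y,y')$. If the initial speed $u$ is at least $C\nu$, it follows that $I=u+O((\nu/u)^M)$ on $[0,1]$, and that
\[
\varphi(1)-\varphi(0)=u+\int_0^1h_I(\tau,u)\dd\tau+O\big((\nu/u)^M\big).
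\]
The speed is $(y'+\dot\ell X)/\ell$, which stays above $u/2$. This proves (b) with
\[
\vartheta_k(s)=-(k-1)\int_0^1\langle q_{k-1}\rangle\,(1+sg)\dd t .
\]
Part (a) follows from this formula, \eqref{Wj}, and the description of $q_{k-1}$.
\end{proof}

\subsection{Fast pulses}
A pulse lasting a few collisions can give most particles a prescribed kick. The kick may depend on the speed of the particle as well as on its position.

\begin{lemma}\label{fast}
There are absolute constants $\kappa_0,\kappa_1,\dots$ with the following property. Let $D,A,w\ge1$, and let $Q(Y,z)$ be a real polynomial of degree at most $D$ with coefficients bounded by $A$. Let
\[
v^{-1/4}\le\eta\le1/C,\qquad 1\le K\le v^{1/2},\qquad L\ge v^2,
\]
where $C=C(D,A,w)$ is large. Then there is a pulse $g$ supported in $(0,(D+2)/v)$ such that:
\begin{itemize}
\item[(a)] $|g^{(j)}|\le\kappa_jL^{-1}(v/\eta)^j$ for all $j\ge0$;
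\item[(b)] if $|y|\le\frac12-\eta$ and $|u-v|\le2w$, then $(y^+,u^+)=\cS_g(y,u)$ satisfies
\[
|y^+-y|\le\frac C{Lv},\qquad \Big|u^+-u-\frac1L\Big(K+Q\Big(\frac{vy}u,\frac vu-1\Big)\Big)\Big|\le\frac C{L^2v},
\]
and the speed stays within $1$ of $u$ during the pulse.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof, implied constants depend on $D,A,w$. Consider the linear forms $\sigma_j=-Y+(j+\frac12)z$. By Vandermonde's determinant, $\sigma_0^e,\dots,\sigma_e^e$ form a basis of the homogeneous polynomials of degree $e$ in $(Y,z)$. Hence there are polynomials $A_j$ in one variable, of degree at most $D+1$ and with coefficients $O(1)$, such that
\begin{equation}\label{ridge}
Q(Y,z)=\sum_{j=0}^DA_j'(\sigma_j).
\end{equation}

Choose a cutoff $\psi$ supported in $(-\frac12+\frac\eta4,\frac12-\frac\eta4)$ and equal to $1$ on $[-\frac12+\frac\eta2,\frac12-\frac\eta2]$, with $\eta^i|\psi^{(i)}|$ bounded in terms of $i$ alone. Put $\psi_j(t)=\psi(vt-j-\frac12)$. It equals $1$ on the window
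\[
J_j=\big\{t\ \big|\ |vt-j-\tfrac12|\le\tfrac12-\tfrac\eta2\big\}.
\]
Define
\[
f_0(t)=-\frac1{Lv}\sum_{j=0}^D\psi_j(t)\,A_j\big(vt-j-\tfrac12\big)-\frac KL\,t\,\psi_{D+1}(t),
\]
and let $g=(1+f_0)^{-2}-1-\beta$. Here $\beta$ is a fixed bump function, rescaled to have support in $(0,\eta/(4v))$ and multiplied by the constant that makes $\int g=0$. Thus the wall $\ell=1+f$ has $f=f_0$ for $t\ge\eta/(4v)$.

We have $f_0=O(K/(Lv))$, and $f_0$ is supported in an interval of length $O(1/v)$. So $\beta=O(K/(Lv\eta))$. More generally, $f_0^{(i)}$ and $\beta^{(i)}$ are bounded by a constant depending only on $i$, times $O(K/(Lv\eta))\,(v/\eta)^i$, where the implied constant does not depend on $i$. Since $K/(v\eta)\le\eta\le1/C$, the factor $O(K/(Lv\eta))$ is at most $1/L$. The chain rule gives (a).

For (b), put $z=v/u-1=O(1/v)$ and $Y=(1+z)y$, and follow \eqref{coll} from $(y_0,u_0)=(y,u)$. Let $j\le D+1$, and suppose inductively that $y_j=y+O(1/(Lv))$ and $u_j=u+O(1/L)$. The first equation in \eqref{coll} gives
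\begin{equation}\label{tj}
vt_j-j-\tfrac12=\sigma_j+O\big(1/(Lv)\big)+O\big(|f(t_j)|\big).
\end{equation}
Since $\sigma_j=-y+O(1/v)$ and $f=O(1/L)$, we get $t_j\in J_j$.

If $j\le D$, then $f$ and $t\dot f$ are $O(1/(Lv))$ on $J_j$. So \eqref{coll} and \eqref{tj} give
\[
y_{j+1}=y_j+O\big(1/(Lv)\big),\qquad u_{j+1}=u_j+A_j'(\sigma_j)/L+O\big(1/(L^2v)\big),
\]
and the induction continues. On $J_{D+1}$ we have $f=-Kt/L$, so $y_{D+2}=y_{D+1}$ and $u_{D+2}=u_{D+1}+K/L$ exactly. The next collision has $vt_{D+2}=D+\frac52-y+O(1/v)>D+2$, so it occurs after the pulse. Adding the increments and using \eqref{ridge} proves (b).
\end{proof}

\section{Quasi-periodic walls made of pulses}\label{sec3}

\subsection{The frequencies}
Let $d=N-1$. A linear change of time multiplies all speeds by a constant, and we may replace $P(\theta)$ by $P(-\theta)$. So we may assume that $\omega=(1,\alpha)$ with $\alpha\in\bR^d$. Let $\|\cdot\|$ be the distance to the integer lattice. By the Borel--Cantelli lemma, almost every $\alpha$ has the following property. For every $\delta>0$ there is $c>0$ such that
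\begin{equation}\label{dio}
\|j\alpha\|\ge c\,j^{-(1+\delta)/d}\quad(j\ge1),\qquad \|k\cdot\alpha\|\ge c\,|k|^{-d-\delta}\quad(k\in\bZ^d\setminus\{0\}).
\end{equation}
We fix such an $\alpha$. If $h$ is supported in the unit ball of $\bR^d$ and $\rho<1/2$, we regard $h(\xi/\rho)$ as a function of $\xi\in\bT^d$.

\begin{lemma}\label{disc}
Let $h\in{\rm C}^{d+2}(\bR^d)$ be supported in the unit ball, let $0<\rho<1/2$ and $\xi_0\in\bT^d$, and put $H(\xi)=h((\xi-\xi_0)/\rho)$. For every finite interval $J\subset\bZ$,
\[
\Big|\sum_{j\in J}\Big(H(j\alpha)-\int_{\bT^d}H\Big)\Big|\le C(\alpha)\,\|h\|_{{\rm C}^{d+2}}\,\rho^{-1/10}.
\]
\end{lemma}

\begin{proof}
The left side is at most $\sum_{k\ne0}|\widehat H(k)|/\|k\cdot\alpha\|$, and
\[
|\widehat H(k)|\le C\|h\|_{{\rm C}^{d+2}}\,\rho^d(1+\rho|k|)^{-d-2}.
\]
By \eqref{dio}, the points $k\cdot\alpha\in\bT$ with $|k|\le R$ are $c(2R)^{-d-1/20}$-separated. There are $O(R^d)$ of them, so for $R\ge1$
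\[
\sum_{0<|k|\le R}\|k\cdot\alpha\|^{-1}\le CR^{d+1/20}\log(2R)\le CR^{d+1/10}.
\]
Now sum over $|k|\le1/\rho$ and over the shells $2^i/\rho<|k|\le2^{i+1}/\rho$, $i\ge0$.
\end{proof}

\subsection{The parameters}\label{par}
We may assume $w\ge1$. Fix $\gamma\in(0,1/8]$ with $2r(1+6\gamma)<d$, and an integer $m_*\ge\max(5/\gamma,d)$. Fix a smooth $\chi\colon\bR^d\to[0,1]$ supported in the open unit ball, with $\chi(0)=1$.

Let $n_0$ be large. Let $(m_n)_{n\ge n_0}$ be a nondecreasing sequence of integers with
\begin{equation}\label{mn}
m_{n_0}=m_*,\qquad m_{2n}\le m_n+1,\qquad m_n\to\infty .
\end{equation}
For $n\ge n_0$ set
\begin{align*}
v_n&=2^n, & \eta_n&=v_n^{-\gamma}, & K_n&=2^{\lceil2\gamma n\rceil}, & \nu_n&=2v_n^{1+\gamma},\\
L_n&=v_n^{m_n}, & R_n&=L_nv_n/K_n, & \rho_n&=L_n^{-2(1+6\gamma)/d}, & b_n&=1-1/n .
\end{align*}
Define integers
\[
T_{n_0}=0,\qquad T_{n+1}=T_n+R_nL_n,\qquad j_{n,k}=T_n+kL_n\quad(0\le k\le R_n).
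\]
\emph{Stage} $n$ is the time interval $[T_n+b_n,\,T_{n+1}+b_{n+1}]$. During it the speed will grow from about $v_n$ to about $v_{n+1}$. This is done by $R_n$ pulses $g_{n,k}$, $0\le k<R_n$, which start at the times $j_{n,k}+b_n$. They will satisfy
\begin{equation}\label{adm}
\operatorname{supp}g_{n,k}\subset(0,\,b_{n+1}-b_n),\qquad |g_{n,k}^{(j)}|\le\kappa_jL_n^{-1}\nu_n^j\quad(j\ge0),
\end{equation}
with the constants $\kappa_j$ of Lemma~\ref{fast}.

Put $n^*=\lceil(1+3\gamma)n\rceil$. For large $n_0$ we have $n^*\le(1+\frac72\gamma)n\le 2n$. By \eqref{mn} and $m_n\ge5/\gamma$,
\[
T_{n^*}\le\sum_{i<n^*}L_i^2v_i\le2^{(2m_n+3)n^*}\le L_n^{2(1+4\gamma)} .
\]
Since $(1+4\gamma)(1+\gamma)<1+6\gamma$, condition \eqref{dio} with $\delta=\gamma$ gives, for large $n_0$,
\begin{equation}\label{sep}
\|j\alpha\|>2\rho_n\qquad\text{for }1\le j\le T_{n^*}.
\end{equation}

\begin{definition}
An index $i\ge n_0$ is \emph{old at stage} $n$ if $i^*\le n$.
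\end{definition}

If $i$ is old at stage $n$, then $i\le n/(1+3\gamma)$. Hence, for large $n_0$,
\begin{equation}\label{old}
\nu_i\le v_n^{1-\gamma}.
\end{equation}

\subsection{The function $P$}
Write a point of $\bT^N$ as $\theta=(\theta_1,\theta')$ with $\theta_1\in[0,1)$ and $\theta'\in\bT^d$, and put $\xi=\theta'-\theta_1\alpha$. Given pulses satisfying \eqref{adm}, define
\[
\chi_{n,k}(\xi)=\chi\Big(\frac{\xi-j_{n,k}\alpha}{\rho_n}\Big),\qquad G_n(\theta)=\sum_{0\le k<R_n}\chi_{n,k}(\xi)\,g_{n,k}(\theta_1-b_n),
\]
\[
P=\Big(1+\sum_{n\ge n_0}G_n\Big)^{-1/2}.
\]
Each $G_n$ vanishes near the subtorus $\theta_1=0$, so it is smooth on $\bT^N$. By \eqref{adm} and \eqref{sep}, the terms indexed by different pairs $(n,k)$ have disjoint supports.

\begin{prop}\label{wall}
If $n_0$ is large, then $P(0)=1$ and $P$ satisfies item {\rm(1)} of Theorem~\ref{A}. The wall $\ell(t)=P(t\omega)$ is at rest on $[0,b_{n_0}]$. During stage $n$ it is at rest except for the following pulses, which occupy disjoint time intervals:
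\begin{itemize}
\item[(i)] the pulse $g_{n,k}$ started at time $j_{n,k}+b_n$, for $0\le k<R_n$;
\item[(ii)] the pulse $\chi_{i,k}(j\alpha)\,g_{i,k}$ started at time $j+b_i$, for $i$ old at stage $n$, $0\le k<R_i$ and $T_n<j\le T_{n+1}$.
\end{itemize}
For given $i$ and $j$, at most one of the pulses in {\rm(ii)} is nonzero.
\end{prop}

\begin{proof}
Since $m_n\ge d$, we have $\nu_n\le\rho_n^{-1}$. Thus $\|G_n\|_{{\rm C}^j}\le C_jL_n^{-1}\rho_n^{-j}$ for all integers $j\ge0$, with $C_j$ independent of $n$ and $n_0$. By interpolation,
\[
\|G_n\|_{{\rm C}^r}\le C_r\,L_n^{-1+2r(1+6\gamma)/d}.
\]
The exponent is negative, so the sum of these norms tends to $0$ as $n_0\to\infty$. Next, $\partial_\omega$ is differentiation in $\theta_1$ at fixed $\xi$. Hence $|\partial_\omega^jG_n|\le\kappa_jL_n^{-1}\nu_n^j$, which is summable in $n$ for each $j$ because $m_n\to\infty$. This proves item (1).

At the time $t=j+\theta_1$, with $j\in\bZ$, the point $t\omega$ has $\xi=j\alpha$. So the wall consists of the pulses $\chi_{i,k}(j\alpha)g_{i,k}$ started at the times $j+b_i$. Let $T_n\le j\le T_{n+1}$, and suppose that $i$ is not old at stage $n$. Then $j$ and $j_{i,k}$ both lie in $[0,T_{i^*}]$. By \eqref{sep}, $\chi_{i,k}(j\alpha)$ is $1$ if $j=j_{i,k}$ and is $0$ otherwise. Of these pulses, exactly those in (i) fall in stage $n$. If $i$ is old, then $b_{i+1}\le b_n$, so the pulses of index $i$ that fall in stage $n$ are those in (ii).
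\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{sec4}

We choose the pulses by induction on $n$. Suppose that those of index less than $n$ have been chosen and satisfy \eqref{adm}. In Steps 1--3 we drop the index $n$ from $m_n,\eta_n,K_n,L_n$ and $R_n$.

\emph{Constants.} Below, constants depend only on $\alpha,\gamma,w,\chi$ and $m=m_n$. They do not otherwise depend on $n$, on $n_0$, or on the earlier choices. For each $m$ only finitely many occur, and we let $C(m)$ be a bound for all of them. We choose $n_0$ and $(m_n)$ so that
\begin{equation}\label{conv}
C(m_n)\le v_n^{\gamma/2}\qquad\text{for all }n\ge n_0 .
\end{equation}
This is compatible with \eqref{mn} for every large $n_0$: increase $m_n$ by one along a sufficiently sparse sequence of indices. In particular, a quantity $O(\eta^2)$ is smaller than $\eta/4$.

\medskip
\noindent\emph{Proof of Theorem~\ref{A}.} The proof has four steps.

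\medskip
\noindent\emph{Step} 1 (\emph{The effect of the old pulses}). Let $M=\lceil8m/\gamma\rceil$. For $i$ old at stage $n$, apply Lemma~\ref{slow} to $g_{i,k}$ with $\nu=\nu_i$ and $a=a_i:=\nu_i^2/L_i\le1$. Call the resulting function $\vartheta_{i,k}(s,u)$. Define
\[
\Theta(\xi,u)=\sum_{i\text{ old}}\ \sum_{0\le k<R_i}\vartheta_{i,k}\big(\chi_{i,k}(\xi),u\big),\qquad \bar\Theta(u)=\int_{\bT^d}\Theta(\xi,u)\dd\xi,
\]
\[
\Omega(u)=L\big(u+\bar\Theta(u)\big),\qquad B_k(u)=\sum_{T_n<j\le j_{n,k}}\big(\Theta(j\alpha,u)-\bar\Theta(u)\big)\quad(0\le k\le R).
\]
The functions $\bar\Theta$ and $B_k$ are real polynomials in $1/u$, and $B_0=0$.

Let $u$ be complex with $|u|\ge v_n/8$. By Lemma~\ref{slow}(a) and \eqref{old}, $\vartheta_{i,k}(s,u)=O(a_i^2v_n^{-3})$ for $|s|<2$. By Cauchy's estimates in $s$, the function $\vartheta_{i,k}(\chi(\cdot),u)$ has ${\rm C}^{d+2}$ norm $O(a_i^2v_n^{-3})$. It is supported in the unit ball, because $\vartheta_{i,k}(0,u)=0$. Since $\rho_i^{-1}\le L_i^{7/2}$ and $m_i\ge40$,
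\[
\sum_iR_i\,a_i^2\,\rho_i^{-1/10}\le\sum_iv_i\,\nu_i^4\,L_i^{-13/20}\le1 .
\]
So $\bar\Theta(u)=O(v_n^{-3})$, and Lemma~\ref{disc} gives $B_k(u)=O(v_n^{-3})$ uniformly in $k$. By Cauchy's estimates in $u$,
\begin{equation}\label{small}
\bar\Theta,\ \bar\Theta',\ \bar\Theta'',\ B_k,\ B_k'\ =\ O(v_n^{-3})\qquad\text{for }|u|\ge v_n/4 .
\end{equation}

For $0\le k<R$, let $F_k$ be the evolution from time $j_{n,k}+b_n$ to time $j_{n,k+1}+b_n$ under the old pulses alone. We claim that, for $\frac34v_n\le u\le\frac52v_n$,
\begin{equation}\label{flight}
F_k(y,u)=\big(y+\Omega(u)+B_{k+1}(u)-B_k(u),\ u\big)+O(L^{-5}).
\end{equation}
By Proposition~\ref{wall}, $F_k$ is a composition of free flights of total duration $L$ and at most $nL$ scattering maps. By \eqref{old} and \eqref{conv}, Lemma~\ref{slow}(b) applies to each of these at speeds at least $v_n/2$. Its error is $O(v_n^{-\gamma M})=O(L^{-8})$. So between pulses the speed stays within $O(nL^{-7})$ of $u$.

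The functions $\partial_u\vartheta_{i,k}$ are $O(1)$ in this range. Hence the total displacement in $y$ is
\[
Lu+\sum_{j_{n,k}<j\le j_{n,k+1}}\Theta(j\alpha,u)+O(n^2L^{-6}).
\]
Since $n^2\le L$, this proves \eqref{flight}.

\medskip
\noindent\emph{Step} 2 (\emph{Choosing the new pulses}). Put $v_{n,k}=v_n+kK/L$, so that $v_{n,R}=v_{n+1}$. Fix $k<R$ and write $v=v_{n,k}$. Consider
\[
q(Y,z)=\frac{K-2Y/(1+z)+2B_k(u)}{1+\bar\Theta'(u)}-K,\qquad u=\frac v{1+z}.
\]
This function is affine in $Y$. By \eqref{small} and $K\le v_n^{1/2}$, its two coefficients are holomorphic and $O(1)$ on $|z|\le1/2$. Let $Q$ be its Taylor polynomial of degree $m$ in $z$. Then $Q$ has total degree at most $D=m+1$ and coefficients $O(1)$. For $|Y|\le1$ and $z=O(1/v_n)$ we have
\[
Q-q=O(v_n^{-m-1})=O(\delta),\qquad\text{where }\ \delta:=\frac1{Lv_n}.
\]

Let $g_{n,k}$ be the pulse given by Lemma~\ref{fast} for $Q,v,\eta,K,L$. By \eqref{conv}, the lemma applies and the support of $g_{n,k}$ is as required in \eqref{adm}. The bounds in \eqref{adm} hold because $v/\eta\le\nu_n$. This completes the inductive construction of $P$.

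Suppose that
\begin{equation}\label{good}
|y|\le\tfrac12-\eta,\qquad|u-v_{n,k}|\le2w .
\end{equation}
By Lemma~\ref{fast}(b), the point $(y^+,u^+)=\cS_{g_{n,k}}(y,u)$ satisfies
\[
y^+=y+O(\delta),\qquad u^+=u+\frac{K-2(y-B_k(u))}{\Omega'(u)}+O(\delta/L).
\]
In particular $u^+-u=O(K/L)$. By \eqref{small}, $\Omega'=O(L)$ and $\Omega''=O(Lv_n^{-3})$. Taylor's formula gives
\begin{equation}\label{kick}
\begin{aligned}
\Omega(u^+)&=\Omega(u)+K-2\big(y-B_k(u)\big)+O(\delta),\\
B_k(u^+)&=B_k(u)+O(\delta).
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step} 3 (\emph{Doubling the speed}). Let $(y_k,u_k)$ now denote the state at time $j_{n,k}+b_n$, with $y_k\in[-\frac12,\frac12)$. The pulse $g_{n,k}$ overlaps no old pulse, so
\[
(y_{k+1},u_{k+1})=F_k\circ\cS_{g_{n,k}}(y_k,u_k).
\]
Assume that $|u_0-v_n|\le w+\frac12$ and that
\begin{equation}\label{start}
\big\|y_0-\tfrac12\big\|\ge2\eta,\qquad\big\|\Omega(u_0)-y_0-\tfrac12\big\|\ge2\eta .
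\end{equation}
We claim that, for $0\le k\le R$,
\begin{equation}\label{claim}
|y_k|\le\tfrac12-\eta,\qquad\big|(u_k-v_{n,k})-(u_0-v_n)\big|\le v_n^{-1}.
\end{equation}

This is clear for $k=0$. Let $k\ge1$, and suppose it holds for all $l<k$. Then \eqref{good} holds at each of these steps. Put
\[
\zeta_l=y_l-B_l(u_l),\qquad p_l=\Omega(u_l).
\]
By \eqref{flight} and \eqref{kick}, for $l<k$,
\begin{equation}\label{rec}
p_{l+1}=p_l+K-2\zeta_l+O(\delta),\qquad \zeta_{l+1}\equiv\zeta_l+p_{l+1}+O(\delta)\pmod1 .
\end{equation}
Since $K$ is an integer, on $\bT^2$ this reads
\[
(\zeta_{l+1},p_{l+1})=\Lambda(\zeta_l,p_l)+O(\delta),\qquad \Lambda(\zeta,p)=(p-\zeta,\ p-2\zeta).
\]
We have $\Lambda^2=-{\rm Id}$, so the powers of $\Lambda$ are bounded and the errors only add up. Their sum is $O(R\delta)=O(1/K)=O(\eta^2)$. Since $\zeta_0=y_0$, the first coordinate of $\Lambda^k(\zeta_0,p_0)$ is one of $\pm y_0$ and $\pm(p_0-y_0)$. By \eqref{start}, each of these is at distance at least $2\eta$ from $\frac12+\bZ$. Also $y_k=\zeta_k+O(v_n^{-3})$. This proves the first part of \eqref{claim}.

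Next, $\Lambda^2=-{\rm Id}$ gives $\zeta_l+\zeta_{l+2}\equiv O(\delta)$ mod $1$ whenever $l+2\le k$. The first part of \eqref{claim} and \eqref{small} give $|\zeta_l+\zeta_{l+2}|\le1-\eta$. Hence $\zeta_l+\zeta_{l+2}=O(\delta)$ as a real number. Grouping the terms in fours, we find
\[
\sum_{l<k}\zeta_l=O(1)+O(R\delta)=O(1).
\]
So the first equation in \eqref{rec} gives $p_k-p_0=kK+O(1)$. Divide by $L$ and use \eqref{small} to obtain
\[
u_k-u_0=kK/L+O(v_n^{-3}).
\]
By \eqref{conv} this proves the second part of \eqref{claim}.

From time $j_{n,R}+b_n$ to the end of stage $n$ the wall is at rest. So the particle starts stage $n+1$ with the speed $u_R$, and
\begin{equation}\label{next}
|u_R-v_{n+1}|\le|u_0-v_n|+v_n^{-1}.
\end{equation}
By Lemmas~\ref{slow} and \ref{fast}, its speed is at least $v_n/4$ throughout stage $n$.

\medskip
\noindent\emph{Step} 4 (\emph{Adding up the losses}). Consider the particles with $|u-v_{n_0}|\le w$ at time $0$. At the start of each stage, discard those that violate \eqref{start}. By \eqref{next}, a particle that has not been discarded before stage $n$ enters it with
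\[
|u-v_n|\le w+\sum_{i\ge n_0}v_i^{-1}\le w+\tfrac12 .
\]
So if it is not discarded at that point, Step 3 applies to it. A particle that is never discarded is therefore defined for all $t\ge0$, and its speed tends to infinity.

For each $u_0$, the set of $y_0\in\bT$ that violate \eqref{start} has length at most $8\eta_n$. The states discarded at stage $n$ thus have area at most $32w\eta_n$. The evolution is injective and preserves area, so the same bound holds for their initial conditions. The total discarded area is at most $32w\sum_{n\ge n_0}2^{-\gamma n}$.

In the variables $(x,\dot x)$, areas are multiplied by $4$, and our band becomes $\big||\dot x|-2v_{n_0}\big|\le2w$. For large $n_0$ we obtain item (2) with $v_*=2v_{n_0}$. Item (1) holds by Proposition~\ref{wall}. \qed

\medskip
\noindent\emph{Proof of Theorem~\ref{B}.} Take the parameters of Section~\ref{par}, say for $d=1$ and $r=0$. Use each pulse only once:
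\[
\ell(t)=\Big(1+\sum_{n\ge n_0}\ \sum_{0\le k<R_n}g_{n,k}(t-j_{n,k}-b_n)\Big)^{-1/2}.
\]
No old pulse occurs, so $F_k=\Phi^{L}$ and \eqref{flight} holds with $\bar\Theta=B_k=0$. Steps 2--4 apply with these values, and show that $\cE(\ell)$ has positive area. We have $\ell=1$ for $t\le0$. By \eqref{adm} and $m_n\to\infty$, the function $\ell-1$ and each of its derivatives tend to $0$ as $t\to\infty$. \qed

\section{Appendix: Typical versus exceptional phases}

The following theorem is not used in our proofs.

\begin{theorem}[Kunze--Ortega \cite{KO2}]\label{KO}
Let $\omega\in\bR^N$ have rationally independent components, and let $P\in{\rm C}^2(\bT^N)$ be positive. For almost every $\theta\in\bT^N$, the escaping set of $\ell_\theta$ has Lebesgue measure zero.
\end{theorem}

In \cite{KO2} an orbit is recorded by the time and the speed of a collision. For fast particles, the passage from $(x,\dot x)$ to these data is a piecewise diffeomorphism, so it takes sets of positive measure to sets of positive measure.

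\begin{cor}
In Theorem~\ref{KO}, ``almost every'' cannot be replaced by ``every''. For each $k\ge2$, each $N\ge2k+2$ and almost every $\omega\in\bR^N$, there is a positive $P\in{\rm C}^k(\bT^N)$, smooth along $\omega$, such that
\[
\big\{\theta\in\bT^N\ \big|\ \cE(\ell_\theta)\text{ has positive area}\big\}
\]
is dense in $\bT^N$.
\end{cor}

\begin{proof}
Take $P$ from Theorem~\ref{A} with $r=k$ and $\varepsilon<w$. For $t\ge0$, the evolution up to time $t$ carries the particles kept in Step 4 to a subset of $\cE(\ell_{t\omega})$ with the same area. The phases $t\omega$, $t\ge0$, are dense in $\bT^N$.
\end{proof}

\end{document}
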